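\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\OO}{\mathrm O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\so}{\mathfrak{so}}

\title[Right-angled Artin groups and real rank]{Right-angled Artin groups\\ and symmetric spaces of bounded rank}
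\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real rank needed to realize a right-angled Artin group as a discrete subgroup of a semisimple Lie group is not bounded in terms of its cohomological dimension, even if the dimension of the Lie group is left free: some two-dimensional examples on $n$ generators require rank at least $cn^{1/3}$. The obstruction is a spectral gap of the defining graph. It also applies to undistorted actions on infinite-dimensional symmetric spaces of finite rank. In the other direction, by gluing quadratic forms without increasing their negative index, we obtain two-dimensional right-angled Artin groups of arbitrarily large chromatic number that are discrete in $\OO(3,N)$ and act with undistorted orbits on the infinite-dimensional symmetric space of rank two.
\end{abstract}

\maketitle

\section{Introduction}

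Let $\Lambda$ be a finite graph with vertex set $S$. The right-angled Artin group $A_\Lambda$ is generated by $S$, subject to the relations that adjacent vertices commute. Its \textbf{dimension} is the largest size of a clique in $\Lambda$. This number is both the cohomological dimension of $A_\Lambda$ and the largest rank of a free abelian subgroup. The group $A_\Lambda$ embeds in a right-angled Coxeter group \cite{HsuWise}, and is therefore a discrete subgroup of some orthogonal group $\OO(p,N)$ by the theory of Tits and Vinberg \cite{Vinberg}. Through the work of Haglund--Wise \cite{HW} and Agol \cite{Agol}, this fact supplies discrete linear representations for a very large class of groups.

It is natural to ask how small the real rank of the ambient Lie group can be. If the orbits in the symmetric space are to be undistorted, then the rank is at least the dimension of $A_\Lambda$. Is it always possible to bound the rank by a function of that dimension?

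We have not found this question in print. It is a higher rank counterpart of Wise's problem \cite[Problem~13.53]{Wise}, which asks whether a cubulated group without flats is convex cocompact in some $\OO(1,N)$; see \cite{DFWZ} for the analogue with Anosov representations. Wang \cite{Wang} constructed discrete embeddings of some right-angled Artin groups, such as that of the pentagon, in Lie groups of small rank. On the negative side, Kim--Koberda \cite{KK} proved that no mapping class group contains all two-dimensional right-angled Artin groups, using the chromatic number of $\Lambda$ as an obstruction. For Lie groups, the difficulty is that a bound on the rank gives no bound on the dimension. Faithfulness alone imposes nothing, since Agol observed that $A_\Lambda$ embeds in a compact Lie group. Obstructions based on superrigid subgroups, as in \cite{DT}, are not available either.

Our first result answers the question negatively. Throughout, a \textbf{semisimple Lie group} is connected with finite centre. We denote by $X_p$ the infinite-dimensional symmetric space of rank $p$ attached to $\OO(p,\infty)$, see \S\ref{sec:forms}.

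\begin{thmintro}\label{thm:A}
There is a constant $c>0$ such that, for every sufficiently large $n$, some two-dimensional right-angled Artin group on $n$ generators has the following properties. Let $\Gamma$ be any of its finite index subgroups.
\begin{enumerate}[label=(\roman*)]
\item Every semisimple Lie group containing $\Gamma$ as a discrete subgroup has real rank at least $cn^{1/3}$.
\item If $\Gamma\to\OO(p,\infty)$ has undistorted orbits in $X_p$, then $p\geq cn^{1/3}$.
\item If $\Gamma$ embeds in $\GL_m(\CC)$, then $m\geq cn^{1/3}$.
\end{enumerate}
\end{thmintro}

Rank $2\sqrt n+1$ always suffices in (i) and (ii), see Example~\ref{ex:colouring}. We do not determine the optimal exponent, which lies between $1/3$ and $1/2$.

Theorem~\ref{thm:A} is deduced from an inequality for arbitrary families of commuting subgroups. If $\Lambda$ has no isolated vertex, we let $\lambda(\Lambda)$ be the norm of the simple random walk operator of $\Lambda$ on the functions of mean zero.

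\begin{thmintro}\label{thm:B}
Let $\Lambda$ be a finite graph without isolated vertices and set $\lambda=\lambda(\Lambda)$. Let $\Gamma$ be a group and $(\Gamma_v)_{v\in S}$ be subgroups such that $\Gamma_v$ and $\Gamma_w$ commute whenever $v$ and $w$ are adjacent.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is a discrete subgroup of a semisimple Lie group of real rank $r$, and no $\Gamma_v$ is amenable, then $r\geq 1/(620\lambda)$.
\item If $\Gamma\leq\OO(p,\infty)$, and each $[\Gamma_v,\Gamma_v]$ contains an element of spectral radius greater than $1$, then $p\geq 1/(10\lambda)$.
\item If $\Gamma\leq\GL_m(\CC)$, and no $\Gamma_v$ is virtually solvable, then $m\geq 1/(20\lambda)$.
\end{enumerate}
\end{thmintro}

The bounds in (i) and (ii) are optimal up to the constants, already for triangle-free graphs (Example~\ref{ex:sharp}). They show that the failure in Theorem~\ref{thm:A} is typical.

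\begin{corintro}\label{cor:C}
Let $\Lambda$ be a uniformly random graph on $n$ labelled vertices. With probability tending to $1$, the group $A_\Lambda$ has dimension at most $2\log_2 n$, while every semisimple Lie group containing it discretely has real rank at least $c\sqrt n$. Here $c>0$ is an absolute constant.
\end{corintro}

We next turn to constructions. A \textbf{$\Lambda$-matrix} is a real symmetric matrix indexed by $S$ that vanishes on the diagonal and on the edges of $\Lambda$.

\begin{thmintro}\label{thm:D}
Suppose that some $\Lambda$-matrix $M$ has at most $p$ non-positive eigenvalues.
\begin{enumerate}[label=(\roman*)]
\item There is a representation $A_\Lambda\to\OO(p,\infty)$ with undistorted orbits in $X_p$.
\item If moreover all entries of $M$ are non-positive, then $A_\Lambda$ is isomorphic to a discrete subgroup of $\OO(p,2|S|)$.
\end{enumerate}
\end{thmintro}

Assertion (ii) is a direct application of Vinberg's theorem. Assertion (i) requires no condition on signs. To prove it, we dilate a family of operators on a finite-dimensional quadratic space to a representation of $A_\Lambda$ with the same negative index. This is an analogue for Artin groups of the theorem of Caprace--Lou\'e--Thom \cite[Theorem~F]{CLT} on the index of Hecke-induced forms.

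A proper colouring of $\Lambda$ with $p$ colours provides a matrix as in Theorem~\ref{thm:D}. One can do much better. In contrast with the case of mapping class groups, the chromatic number gives no lower bound on the rank.

\begin{corintro}\label{cor:E}
For every $k$, there is a triangle-free graph $\Lambda$ of chromatic number at least $k$ such that $A_\Lambda$ is a discrete subgroup of $\OO(3,N)$ for some $N$, and acts on $X_2$ with undistorted orbits.
\end{corintro}

We do not know whether $\OO(3,N)$ can be replaced by $\OO(2,N)$.

\medskip

The least number of non-positive eigenvalues of a $\Lambda$-matrix is known in graph theory as the \emph{inertia bound} of the complement of $\Lambda$. Confirming a conjecture of Kwan--Wigderson \cite{KW}, Tang--Zhang--Elphick \cite{TZE} proved that it is large when $\Lambda$ is a good expander. This is the closest precursor of Theorem~\ref{thm:B}. It corresponds to the special case where adjacent subgroups are supported on mutually orthogonal subspaces. In general their supports overlap, as for the two simple factors of $\so(2,2)$.

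We handle the general case as follows. Each vertex of $\Lambda$ determines a pair of opposite points at infinity in the symmetric space. We look at all of those from an approximate barycentre, as in \cite{KN,KLM}. Expansion then forces the directions attached to a typical edge to be almost orthogonal and almost tangent to a common flat. It also forces the same for a typical pair of vertices, which is impossible in small rank. The proof is written in terms of matrices, and its main step is the inequality of Lemma~\ref{lem:flat}.

\section{Graphs and their Artin groups}

\subsection{Reduced words and doubles}\label{sec:raag}

All graphs are finite and simple. For $T\subseteq S$, killing the generators outside $T$ defines a retraction of $A_\Lambda$ onto the subgroup generated by $T$, and this retraction does not increase the word length $|\cdot|$. For $v\in S$, we let $L_v$ be the subgroup generated by the neighbours of $v$. It commutes with $v$.

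\begin{lemma}\label{lem:walls}
Let $v_1^{e_1}\cdots v_k^{e_k}$, with $v_i\in S$ and $e_i=\pm1$, be a word of minimal length representing an element of $A_\Lambda$. Let $g_i$ be the product of its first $i$ letters. Set $\gamma_i=g_i$ if $e_i=1$, and $\gamma_i=g_{i-1}$ if $e_i=-1$. If $i<j$ and $v_i=v_j=v$, then $\gamma_iL_v\neq\gamma_jL_v$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_j=\gamma_iz$ with $z\in L_v$. We have $g_{i-1}\in\{\gamma_i,\gamma_iv^{-1}\}$ and $g_j\in\{\gamma_j,\gamma_jv^{-1}\}$. Hence the subword from position $i$ to position $j$ represents $zv^e$ with $|e|\leq1$. Retracting onto $L_v$ gives $|z|\leq j-i-1$. Thus $|zv^e|\leq j-i$, whereas the subword has $j-i+1$ letters. This contradicts minimality.
\end{proof}

The \textbf{double} $\Lambda^{(2)}$ is the graph on $S\times\{1,2\}$ in which $(v,i)$ and $(w,j)$ are adjacent if and only if $v$ and $w$ are. It has the same clique number and the same chromatic number as $\Lambda$. For each $v$, the generators $(v,1)$ and $(v,2)$ span a free subgroup $F_v$ of rank two, which is a retract of $A_{\Lambda^{(2)}}$. The groups $F_v$ and $F_w$ commute if $v$ and $w$ are adjacent.

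Let $W_{\Lambda^{(2)}}$ be the right-angled Coxeter group obtained from $A_{\Lambda^{(2)}}$ by making all generators involutions. The assignment $v\mapsto(v,1)(v,2)$ embeds $A_\Lambda$ in $W_{\Lambda^{(2)}}$, see \cite{HsuWise}.

\subsection{Expansion}\label{sec:expansion}

Suppose that $\Lambda$ has no isolated vertex. Let $(v,w)$ be a uniformly random oriented edge, and let $\varepsilon,\varepsilon'$ be uniformly random signs, independent of the edge and of each other. We denote the expectation by $\EE$. Means of functions on $S$ are taken with respect to the law of $v$, which is the stationary measure of the simple random walk.

\begin{lemma}\label{lem:mixing}
Let $f$ be a map from $S\times\{\pm1\}$ to the unit sphere of a Euclidean space, and set $\bar f=\EE f(v,\varepsilon)$. Then
$$\Big|\,\EE\langle f(v,\varepsilon),f(w,\varepsilon')\rangle-\|\bar f\|^2\Big|\leq\lambda(\Lambda).$$
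\end{lemma}

\begin{proof}
The map $f_0(v)=\frac12\big(f(v,1)+f(v,-1)\big)-\bar f$ has mean zero, and satisfies $\EE\|f_0(v)\|^2\leq1$. The left-hand side equals $|\EE\langle f_0(v),f_0(w)\rangle|$. It remains to apply the definition of $\lambda(\Lambda)$ to each coordinate of $f_0$.
\end{proof}

We shall use two known families of expanders.

\begin{theorem}\label{thm:expanders}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item {\rm(Alon \cite{Alon})} For every $k\geq2$ not divisible by $3$, there is a regular triangle-free graph $\Lambda_k$ on $8^k$ vertices with $\lambda(\Lambda_k)\leq C2^{-k}$.
\item {\rm(Chung--Lu--Vu \cite{CLV})} Let $\Lambda$ be the random graph on $m$ vertices in which the edges are present independently with probability $1/16$. With probability tending to $1$, it has no isolated vertex and $\lambda(\Lambda)\leq Cm^{-1/2}$.
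\end{enumerate}
\end{theorem}

\section{Quadratic spaces and symmetric spaces of finite rank}

\subsection{Forms of finite index}\label{sec:forms}

Let $\mathcal H$ be a separable real Hilbert space of dimension $N\leq\infty$. On the Hilbert space $V=\RR^p\oplus\mathcal H$, consider the operator $J=(-1)\oplus1$ and the form $\varphi(x,y)=\langle Jx,y\rangle$. It has \textbf{negative index} $p$. An isotropic subspace meets $\mathcal H$ trivially, and so has dimension at most $p$.

The group of bounded invertible operators preserving $\varphi$ is denoted by $\OO(p,N)$. It acts by isometries on the symmetric space formed by the negative definite subspaces of dimension $p$. For $N=\infty$, that space is denoted by $X_p$; we refer to \cite[\S6]{Gromov} and \cite{Duchesne}. With $o=\RR^p$ as a base point and a suitable normalization of the metric, we have
$$\log\|g\|\leq d(o,go)\leq\sqrt p\,\log\|g\|.$$
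A representation $\pi$ of a finitely generated group has \textbf{undistorted orbits} if $g\mapsto\pi(g)o$ is a quasi-isometric embedding. Equivalently, $\log\|\pi(g)\|\geq\alpha|g|-\beta$ for some $\alpha,\beta>0$ and all $g$.

An operator $h$ on $V$ is called \textbf{hyperbolic} if it is bounded, of finite rank, diagonalizable over $\RR$, and skew with respect to $\varphi$. Two hyperbolic operators $h,h'$ are called \textbf{perpendicular} if
$$hh'=h'h\qquad\text{and}\qquad\tr(hh')=0.$$

\subsection{The hyperbolic part of an isometry}

The following facts are classical. We include the short proof.

\begin{lemma}\label{lem:spectral}
Let $g\in\OO(p,N)$. There is a decomposition $V=\bigoplus_{t\in\RR}E_t(g)$ into closed $g$-invariant subspaces, only finitely many of which are non-zero, such that:
\begin{enumerate}[label=(\roman*)]
\item the spectrum of $g$ on $E_t(g)$ lies on the circle of radius $e^t$;
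\item $E_t(g)$ is finite-dimensional for $t\neq0$;
\item every bounded operator commuting with $g$ preserves each $E_t(g)$;
\item $E_s(g)$ and $E_t(g)$ are $\varphi$-orthogonal unless $s+t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g^*Jg=J$ and $J-1$ has finite rank, so does $g^*g-1$. By polar decomposition, $g$ is a finite rank perturbation of an orthogonal operator. Therefore $g-z$ is Fredholm on the complexification of $V$ for $|z|\neq1$. It is invertible for $z=0$ and for large $z$. The analytic Fredholm theorem shows that the spectrum of $g$ off the unit circle consists of isolated eigenvalues of finite algebraic multiplicity.

If $x,y\in V$ are sums of generalized eigenvectors for eigenvalues of modulus less than $1$, then $\varphi(x,y)=\varphi(g^kx,g^ky)\to0$ as $k\to\infty$. Such vectors thus form an isotropic subspace, so that there are at most $p$ such eigenvalues. The same applies to $g^{-1}$.

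Grouping the spectrum by modulus, the Riesz projections give a decomposition satisfying (i), (ii) and (iii). For $x\in E_s(g)$ and $y\in E_t(g)$, the spectral radius formula yields
$$|\varphi(x,y)|=|\varphi(g^kx,g^ky)|\leq e^{k(s+t)+o(|k|)}$$
as $k\to\pm\infty$. This proves (iv).
\end{proof}

We let $h(g)$ be the operator acting by the scalar $t$ on $E_t(g)$. It is hyperbolic by Lemma~\ref{lem:spectral}, and it is non-zero if $g$ has spectral radius greater than $1$.

\begin{lemma}\label{lem:perp}
Let $H\leq\OO(p,N)$, let $g\in[H,H]$, and let $g'\in\OO(p,N)$ commute with $H$. Then $h(g)$ and $h(g')$ are perpendicular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spectral}(iii), the operator $h(g)$ commutes with $g'$, and hence with $h(g')$. For $t\neq0$, the space $E=E_t(g')$ is a finite-dimensional $H$-module, so $\det(g|_E)=1$. The operator $h(g)$ acts by $\log|z|$ on every generalized eigenvector of $g$ with eigenvalue $z$. Therefore $\tr(h(g)|_E)=\log|\det(g|_E)|=0$. Multiplying by $t$ and summing over $t\neq 0$, we obtain $\tr(h(g)h(g'))=0$.
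\end{proof}

\subsection{Semisimple Lie algebras of bounded rank}

The next lemma reduces the study of arbitrary semisimple groups to that of orthogonal groups.

\begin{lemma}\label{lem:embed}
A real semisimple Lie algebra of real rank $r$ embeds in $\so(p,N)$ for some $p\leq62r$ and some finite $N$.
\end{lemma}

\begin{proof}
Taking orthogonal sums, we may assume that the algebra is simple. If it is compact, we take $p=0$. For $\so(r,m)$, $\mathfrak{su}(r,m)$ and $\mathfrak{sp}(r,m)$ with $r\leq m$, the natural module gives $p\leq4r$.

In the other cases, we use the inclusion $\mathfrak{gl}_p(\RR)\subseteq\so(p,p)$, so that it suffices to find a faithful real module of dimension at most $62r$. The remaining classical algebras are $\mathfrak{sl}_{r+1}$ over the reals, the complex numbers or the quaternions, $\mathfrak{sp}_{2r}$ over $\RR$ or $\CC$, and $\so_m(\CC)$ and $\so^*(2m)$ with $r=\lfloor m/2\rfloor$. Their natural modules have real dimension at most $8r+4$. For the non-compact exceptional algebras we take the adjoint module. The largest ratio of dimension to real rank among them is $62=248/4=496/8$.
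\end{proof}

\section{Lower bounds on the rank}

In \S\ref{sec:directions} and \S\ref{sec:barycentre}, we assume that $V=\RR^p\oplus\RR^N$ is finite-dimensional. Adjoints and orthogonal projections refer to its Euclidean structure. Linear maps are given the Hilbert--Schmidt inner product $\langle a,b\rangle=\tr(ab^*)$, with norm $\|\cdot\|_2$.

\subsection{Directions seen from the base point}\label{sec:directions}

A hyperbolic operator $h$ is \textbf{normalized} if $\tr(h^2)=2$. Its spectrum is symmetric about $0$, and is then contained in $[-1,1]$. Let $F_t(h)$ be the sum of the eigenspaces of $h$ with eigenvalue at least $t$, and let $P_t(h)$ be the orthogonal projection onto $F_t(h)$. We set
\begin{equation}\label{eq:u}
u(h)=-1+\int_{-1}^1P_t(h)\,dt.
\end{equation}
This is the self-adjoint operator that has the same eigenvalues, multiplicities and filtration as $h$. Geometrically, it is the direction at $o$ of the point at infinity defined by $h$.

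\begin{lemma}\label{lem:u}
If $h$ is normalized, then
$$u(h)=\begin{pmatrix}0&a(h)\\ a(h)^*&0\end{pmatrix}$$
for a linear map $a(h)\colon\RR^N\to\RR^p$ with $\|a(h)\|_2=1$. In particular $u(h)\in\so(p,N)$.
\end{lemma}

\begin{proof}
Suppose that $t$ is not an eigenvalue of $h$. Since $h$ is skew, the $\varphi$-orthogonal complement of $F_t(h)$ is $F_{-t}(h)$. Its Euclidean complement is thus $JF_{-t}(h)$, so that $JP_{-t}(h)J=1-P_t(h)$. Integrating, we get $Ju(h)J=-u(h)$, which gives the block form. Finally, $2\|a(h)\|_2^2=\tr(u(h)^2)=\tr(h^2)=2$.
\end{proof}

For a linear map $a\colon\RR^N\to\RR^p$, we consider the pair
$$\Psi(a)=\big(aa^*,\ \sqrt2\,{\textstyle\bigwedge^2}a\big),$$
viewed as a vector in the orthogonal sum of two spaces of linear maps. If $\sigma_1,\sigma_2,\dots$ are the singular values of $a$, then
\begin{equation}\label{eq:psi}
\|\Psi(a)\|^2=\sum_i\sigma_i^4+2\sum_{i<j}\sigma_i^2\sigma_j^2=\|a\|_2^4.
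\end{equation}

The following is a quantitative form of the fact that two rays whose angle at $o$ equals their Tits angle bound a flat sector.

\begin{lemma}\label{lem:flat}
Let $h,h'$ be normalized and perpendicular, and set $a=a(h)$ and $b=a(h')$. Then
$$\langle\Psi(a),\Psi(b)\rangle\leq9\,\langle a,b\rangle.$$
\end{lemma}

\begin{proof}
We write $F_s,P_s,u$ for the objects attached to $h$, and $F'_t,P'_t,u'$ for those attached to $h'$. Set
$$D(s,t)=\tr(P_sP'_t)-\dim(F_s\cap F'_t).$$
The eigenvalues $c_i$ of $P_sP'_tP_s$ lie in $[0,1]$, and the eigenvalue $1$ has multiplicity $\dim(F_s\cap F'_t)$. Hence
\begin{equation}\label{eq:comm}
\|[P_s,P'_t]\|_2^2=2\sum_ic_i(1-c_i)\leq2D(s,t).
\end{equation}

Let $Q_s$ be the projection onto $F_s$ along the other eigenspaces of $h$, and define $Q'_t$ similarly. Then $h+1=\int_{-1}^1Q_s\,ds$. Since $h$ and $h'$ commute, we have $\tr(Q_sQ'_t)=\dim(F_s\cap F'_t)$. The operators $u,u',h,h'$ and $hh'$ all have trace zero. Therefore
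\begin{align*}
\int_{-1}^1\!\int_{-1}^1D(s,t)\,ds\,dt
&=\tr\big((u+1)(u'+1)\big)-\tr\big((h+1)(h'+1)\big)\\
&=\tr(uu')=2\langle a,b\rangle.
\end{align*}
By \eqref{eq:u}, \eqref{eq:comm} and the Cauchy--Schwarz inequality on a square of area $4$, we deduce that
$$\|[u,u']\|_2^2\leq4\int_{-1}^1\!\int_{-1}^1\|[P_s,P'_t]\|_2^2\,ds\,dt\leq16\,\langle a,b\rangle.$$
In particular $0\leq\langle a,b\rangle\leq1$. The lower right block of $[u,u']$ is $a^*b-b^*a$, and
$$\|a^*b-b^*a\|_2^2=2\langle aa^*,bb^*\rangle-2\tr\big((ab^*)^2\big).$$
It follows that $\langle aa^*,bb^*\rangle-\tr((ab^*)^2)\leq8\langle a,b\rangle$. On the other hand,
$$2\,\langle{\textstyle\bigwedge^2}a,{\textstyle\bigwedge^2}b\rangle=2\tr{\textstyle\bigwedge^2}(ab^*)=\langle a,b\rangle^2-\tr\big((ab^*)^2\big).$$
We conclude that $\langle\Psi(a),\Psi(b)\rangle\leq8\langle a,b\rangle+\langle a,b\rangle^2\leq9\langle a,b\rangle$.
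\end{proof}

\subsection{Approximate barycentres}\label{sec:barycentre}

We now move the base point so that the directions almost cancel. This is a standard argument of Kempf--Ness type \cite{KN}; the function $\beta$ below is a weighted Busemann function as in \cite{KLM}.

\begin{lemma}\label{lem:balance}
Let $(h_v)_{v\in S}$ be normalized hyperbolic operators and $\mu$ be a probability measure on $S$. For $g\in\OO(p,N)$, set
$$\bar u(g)=\frac12\sum_{v\in S}\sum_{\varepsilon=\pm1}\mu(v)\,u(\varepsilon gh_vg^{-1}).$$
Then $\inf_g\|\bar u(g)\|_2=0$.
\end{lemma}

\begin{proof}
For a subspace $F\leq V$, let $\omega_F$ be a unit vector in its top exterior power, and set $\delta_F(g)=\log\|g\omega_F\|$. If $V=F\oplus F'$, then $|\det g|=1$ gives
$$\delta_F(g)+\delta_{F'}(g)\geq\log\|\omega_F\wedge\omega_{F'}\|>-\infty.$$
This applies to $F_t(h_v)$ and $F_{-t}(-h_v)$ whenever $t$ is not an eigenvalue of $h_v$. Only finitely many subspaces occur. Hence the smooth function
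$$\beta(g)=\frac12\sum_{v\in S}\sum_{\varepsilon=\pm1}\mu(v)\int_{-1}^1\delta_{F_t(\varepsilon h_v)}(g)\,dt$$
is bounded below on $\OO(p,N)$.

The derivative of $s\mapsto\delta_F(e^{s\xi}g)$ at $s=0$ is $\tr(\xi P)$, where $P$ is the orthogonal projection onto $gF$. Moreover $gF_t(h)=F_t(ghg^{-1})$. For $\xi\in\so(p,N)$, we have $\tr\xi=0$, so \eqref{eq:u} yields
$$\frac{d}{ds}\Big|_{s=0}\beta(e^{s\xi}g)=\tr\big(\xi\,\bar u(g)\big).$$
The map $\bar u$ is smooth and bounded, with values in $\so(p,N)$. The equation $\dot g=-\bar u(g)g$ therefore has a solution in $\OO(p,N)$ defined for all positive times. Along it, the derivative of $\beta$ is $-\|\bar u(g)\|_2^2$. Since $\beta$ is bounded below, the lemma follows.
\end{proof}

\subsection{The spectral inequality}

We can now prove the estimate from which all our lower bounds derive.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a graph without isolated vertices, and let $V$ be as in \S\ref{sec:forms}, of negative index $p$. Suppose that there are non-zero hyperbolic operators $(h_v)_{v\in S}$ on $V$ such that $h_v$ and $h_w$ are perpendicular whenever $v$ and $w$ are adjacent. Then
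$$p\geq\frac1{10\,\lambda(\Lambda)}.$$
\end{theorem}

\begin{proof}
The sum of $\RR^p$ and of the ranges of the $h_v$ is an invariant subspace of the form $\RR^p\oplus\mathcal H'$, with $\mathcal H'\leq\mathcal H$ finite-dimensional. Restricting to it preserves the hypotheses. We may thus assume that $V$ is finite-dimensional, and that all $h_v$ are normalized.

Set $\lambda=\lambda(\Lambda)$ and let $v,w,\varepsilon,\varepsilon'$ be random as in \S\ref{sec:expansion}. Put $a=a(\varepsilon h_v)$ and $b=a(\varepsilon'h_w)$. Let $\eta>0$. The hypotheses are invariant under simultaneous conjugation by $\OO(p,N)$. By Lemma~\ref{lem:balance}, we may therefore assume that $\|\EE a\|_2^2\leq\eta$. Lemma~\ref{lem:mixing} then gives
$$\EE\langle a,b\rangle\leq\eta+\lambda.$$

The $p\times p$ matrix $\EE\,aa^*$ has trace $1$, so that $\|\EE\Psi(a)\|^2\geq\|\EE\,aa^*\|_2^2\geq1/p$. By \eqref{eq:psi}, Lemma~\ref{lem:mixing} also applies to $\Psi(a)$, and gives
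$$\EE\langle\Psi(a),\Psi(b)\rangle\geq\frac1p-\lambda.$$
The operators $\varepsilon h_v$ and $\varepsilon'h_w$ are always perpendicular. Lemma~\ref{lem:flat} now yields $1/p-\lambda\leq9(\eta+\lambda)$. Since $\eta$ was arbitrary, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (ii), choose $g_v\in[\Gamma_v,\Gamma_v]$ of spectral radius greater than $1$. By Lemma~\ref{lem:perp}, Theorem~\ref{thm:main} applies to the operators $h(g_v)$.

For the other two assertions, we use the following observation. Suppose that $\so(p,N)$, with $N$ finite, contains subalgebras $\mathfrak s_v\cong\mathfrak{sl}_2(\RR)$ such that $\mathfrak s_v$ and $\mathfrak s_w$ commute for adjacent $v,w$. Let $(e_v,h_v,f_v)$ be a standard basis of $\mathfrak s_v$. Then $h_v$ is a non-zero hyperbolic operator, and for adjacent $v,w$ we have
$$\tr(h_vh_w)=\tr([e_v,f_v]h_w)=\tr(e_v[f_v,h_w])=0.$$
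Hence $p\geq1/(10\lambda)$ by Theorem~\ref{thm:main}.

In case (i), let $\mathfrak g$ be the Lie algebra of the ambient group. The adjoint representation has finite kernel and closed image, so $\Ad(\Gamma_v)$ is a discrete non-amenable subgroup of $\Aut(\mathfrak g)$. Its real Zariski closure $H_v$ is therefore a non-amenable Lie group with finitely many components. Thus a Levi factor of its Lie algebra is non-compact, and contains a copy of $\mathfrak{sl}_2(\RR)$. The groups $H_v$ and $H_w$ commute for adjacent $v,w$. By Lemma~\ref{lem:embed} and the observation, we get $62r\geq1/(10\lambda)$.

In case (iii), the Lie algebra of the Zariski closure of $\Gamma_v$ is not solvable, so it contains $\mathfrak{sl}_2(\CC)\supseteq\mathfrak{sl}_2(\RR)$. Since $\mathfrak{gl}_m(\CC)\subseteq\mathfrak{gl}_{2m}(\RR)\subseteq\so(2m,2m)$, the observation gives $2m\geq1/(10\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
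Let $k$ be the largest integer not divisible by $3$ with $2\cdot8^k\leq n$. Then $8^k\geq n/128$. Let $\Lambda_k$ be the graph from Theorem~\ref{thm:expanders}(i), so that $\lambda(\Lambda_k)=O(n^{-1/3})$. Add isolated vertices to its double to obtain a triangle-free graph on $n$ vertices, and let $\Gamma$ have finite index in the corresponding Artin group.

The subgroups $\Gamma_v=\Gamma\cap F_v$ are non-abelian free, and they commute along the edges of $\Lambda_k$. Assertions (i) and (iii) follow from Theorem~\ref{thm:B}.

Let now $\pi\colon\Gamma\to\OO(p,\infty)$ have undistorted orbits, and let $g\in[\Gamma_v,\Gamma_v]$ be non-trivial. Since $F_v$ is a free retract of the Artin group, the length of $g^j$ grows linearly with $j$. So does $\log\|\pi(g)^j\|$, which means that $\pi(g)$ has spectral radius greater than $1$. Assertion (ii) follows from Theorem~\ref{thm:B}(ii).
\end{proof}

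\begin{proof}[Proof of Corollary~\ref{cor:C}]
The bound on the clique number is the usual first moment estimate. Fix $\lfloor n/2\rfloor$ disjoint pairs of vertices, and keep those that are not edges. With probability tending to $1$, their number $m$ is at least $n/5$. Define a graph $\Lambda'$ on those pairs by joining two of them if all four edges between them are present. Conditionally on the set of pairs that were kept, $\Lambda'$ has the law described in Theorem~\ref{thm:expanders}(ii). Hence $\lambda(\Lambda')=O(n^{-1/2})$ with probability tending to $1$. Each of the pairs generates a free group of rank two in $A_\Lambda$, and these groups commute along the edges of $\Lambda'$. Theorem~\ref{thm:B}(i) applies.
\end{proof}

\section{Representations of small rank}

Recall that a symmetric matrix has at most $p$ non-positive eigenvalues if and only if it is positive definite on some subspace of codimension at most $p$.

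\subsection{A dilation preserving the negative index}

Let $(V_0,\varphi_0)$ be a finite-dimensional non-degenerate real quadratic space. Let $(t_v)_{v\in S}$ be vectors of $V_0$ such that $\varphi_0(t_v,t_v)=-1$ for all $v$, and $\varphi_0(t_v,t_w)=0$ for adjacent $v,w$. Set $c=\cosh1$ and $s=\sinh1$. We let $T_v$ be the operator on $V_0$ that multiplies $t_v$ by $c$ and fixes $t_v^\perp$ pointwise.

The next result says that products of the $T_v$ along reduced words are the compressions of a representation with the same negative index as $V_0$. For Hecke algebras, a statement of this kind is \cite[Theorem~F]{CLT}; for positive definite forms and finite Coxeter groups, see \cite{BS}. In our setting the representation can be written down explicitly, in the manner of Sch\"affer's dilation of a contraction \cite{Schaffer}.

\begin{proposition}\label{prop:dilation}
There are a separable Hilbert space $\mathcal H$ and a representation $\pi$ of $A_\Lambda$ by bounded isometries of the orthogonal sum $V=V_0\oplus\mathcal H$ with the following property. Let $P_0\colon V\to V_0$ be the projection along $\mathcal H$. If $v_1^{e_1}\cdots v_k^{e_k}$, with $e_i=\pm1$, is a word of minimal length representing $g$, then
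$$P_0\,\pi(g)|_{V_0}=T_{v_1}\cdots T_{v_k}.$$
\end{proposition}

\begin{proof}
Let $\mathcal H=\bigoplus_{v\in S}\ell^2(A_\Lambda/L_v)$, and let $\delta_v$ be the basis vector given by the trivial coset in the summand indexed by $v$. Let $\rho$ be the representation on $V$ that is trivial on $V_0$ and permutes the cosets.

For a standard basis vector $\omega$ of the summand indexed by $v$, let $B_\omega$ be the isometry of $V$ defined by
$$t_v\mapsto c\,t_v+s\,\omega,\qquad\omega\mapsto s\,t_v+c\,\omega,$$
and by the identity on the orthogonal complement of those two vectors. We have $\rho(g)B_\omega\rho(g)^{-1}=B_{\rho(g)\omega}$. Set
$$\pi(v)=\rho(v)B_{\delta_v}.$$
Let $v$ and $w$ be adjacent. The planes $\langle t_v,\delta_v\rangle$ and $\langle t_w,\delta_w\rangle$ are orthogonal, so $B_{\delta_v}$ and $B_{\delta_w}$ commute. Moreover $\rho(w)$ fixes $\delta_v$ and $\rho(v)$ fixes $\delta_w$. Hence $\pi(v)$ and $\pi(w)$ commute, and $\pi$ extends to $A_\Lambda$.

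We have $\pi(v)=B_{\rho(v)\delta_v}\,\rho(v)$ and $\pi(v^{-1})=B_{\delta_v}^{-1}\rho(v^{-1})$. Moving the factors $\rho(v_i^{e_i})$ to the right, we obtain
$$\pi(g)=B_{\omega_1}^{e_1}\cdots B_{\omega_k}^{e_k}\,\rho(g),\qquad\omega_i=\rho(\gamma_i)\delta_{v_i},$$
where $\gamma_i$ is as in Lemma~\ref{lem:walls}. By that lemma, the basis vectors $\omega_1,\dots,\omega_k$ are pairwise distinct.

If $y\in V_0$, and if $z\in\mathcal H$ is orthogonal to $\omega_i$, then
$$B_{\omega_i}^{\pm1}(y+z)\in T_{v_i}y+z+\RR\,\omega_i.$$
By descending induction on $i$, it follows that for $x\in V_0$, the vector $B_{\omega_i}^{e_i}\cdots B_{\omega_k}^{e_k}x$ differs from $T_{v_i}\cdots T_{v_k}x$ by a linear combination of $\omega_i,\dots,\omega_k$. Since $\rho(g)x=x$, the case $i=1$ is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) For large $\tau>0$, the matrix $\tau M-I$ is non-degenerate, with at most $p$ negative eigenvalues. Let $\varphi_0$ be the form it defines on $V_0=\RR^S$, and let $(t_v)$ be the standard basis. Proposition~\ref{prop:dilation} provides a representation $\pi$ on a space of negative index at most $p$. After adding a negative definite summand with trivial action, we may view it as a representation in $\OO(p,\infty)$.

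Choose the compatible Hilbert norm so that $P_0$ is an orthogonal projection. Each $T_v$ has determinant $c$. Hence the compression of $\pi(g)$ to $V_0$ has determinant $c^{|g|}$, and
$$\log\|\pi(g)\|\geq\frac{\log c}{|S|}\,|g|$$
for all $g\in A_\Lambda$. The orbits are thus undistorted.

\medskip\noindent
(ii) Let $Z\leq\RR^S$ be a subspace of codimension at most $p$ on which $M$ is positive definite. This condition is open, so we may assume that $M_{vw}<0$ for all distinct non-adjacent $v,w$. For $\eta>0$, define a $\Lambda^{(2)}$-matrix $\widetilde M$ by
$$\widetilde M_{(v,i),(w,j)}=M_{vw}\quad(v\neq w),\qquad\widetilde M_{(v,1),(v,2)}=-\eta.$$
The value of the associated quadratic form on $(f_1,f_2)\in\RR^S\oplus\RR^S$ is
$$\langle Mf,f\rangle-\frac\eta2\|f\|^2+\frac\eta2\|f_1-f_2\|^2,\qquad\text{where }f=f_1+f_2.$$
For small $\eta$, it is positive definite on the subspace $\{f_1+f_2\in Z\}$, whose codimension is at most $p$. For large $\tau$, the matrix $B=I+\tau\widetilde M$ is therefore non-degenerate of negative index at most $p$. Its entries are equal to $1$ on the diagonal, equal to $0$ on the edges of $\Lambda^{(2)}$, and at most $-1$ elsewhere.

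By Vinberg's theorem \cite{Vinberg}, the $B$-reflections in the standard basis vectors define a faithful representation of $W_{\Lambda^{(2)}}$ with discrete image in the orthogonal group of $B$. The latter is a closed subgroup of $\OO(p,2|S|)$. Since $A_\Lambda$ embeds in $W_{\Lambda^{(2)}}$ by \S\ref{sec:raag}, the conclusion follows.
\end{proof}

\subsection{Gluing forms along a common negative part}

Several quadratic spaces can be glued along a common maximal negative subspace without increasing the index. This principle is also used in \cite[Proposition~4.5]{CLT}. We need the following matrix version.

\begin{lemma}\label{lem:glue}
Let $S=\bigsqcup_\alpha S_\alpha$ be a partition, and let $K$ be a positive semi-definite matrix indexed by $S$, with diagonal blocks $K_\alpha$. For each $\alpha$, let $M_\alpha$ be a symmetric matrix indexed by $S_\alpha$ that is positive definite on $\ker K_\alpha$. Let $M$ be the matrix with diagonal blocks $\eta M_\alpha$ that agrees with $-K$ outside of those blocks. If $\eta>0$ is small enough, then $M$ is positive definite on $\ker K$.
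\end{lemma}

\begin{proof}
The unit vectors on which the form $M_\alpha$ is non-positive make up a compact set disjoint from $\ker K_\alpha$. Hence $K_\alpha+\eta M_\alpha$ is positive definite for small $\eta$. The matrix $K+M$ is the direct sum of those blocks, so it is positive definite. Its quadratic form agrees with that of $M$ on $\ker K$.
\end{proof}

Given $x\colon S\to\QQ$ and $p\in\{2,3\}$, we set
$$K^{(p)}_x(v,w)=(1+x_vx_w)^{p-1}.$$
By the binomial formula, this matrix is positive semi-definite, with kernel
$$Z_p(x)=\Big\{f\in\RR^S\ \Big|\ \sum_vf(v)\,x_v^j=0\ \text{ for }0\leq j<p\Big\}.$$
That subspace has codimension at most $p$. It is unchanged if $x$ is replaced by $a+bx$ with $b\neq0$.

We call a pair $(\Lambda,x)$ \textbf{admissible} if there are $\Lambda$-matrices $M^{(2)}$ and $M^{(3)}$ such that $M^{(p)}$ is positive definite on $Z_p(x)$ for $p=2,3$, and all entries of $M^{(3)}$ are non-positive. In that case, adjacent vertices $v,w$ satisfy $x_v\neq x_w$. Otherwise, the difference of the corresponding basis vectors would be an element of $Z_2(x)$ on which the form $M^{(2)}$ vanishes.

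To produce admissible graphs, we combine Tutte's construction \cite{Descartes} with van der Waerden's theorem. That device appears in the work of O'Donnell \cite{ODonnell} and of Davies \cite{Davies} on geometric graphs.

\begin{proposition}\label{prop:tutte}
For every $k\geq1$, there is an admissible pair $(\Lambda,x)$ such that $\Lambda$ is triangle-free and has chromatic number at least $k$.
\end{proposition}

\begin{proof}
For $k=1$, take a single vertex; then $Z_p(x)=\{0\}$. Suppose that $(\Lambda,x)$ has been found for $k$. After an affine change, $x$ takes its values in $\{0,\dots,L\}$ for some integer $L\geq1$. By van der Waerden's theorem, there is $m$ such that every colouring of $\{1,\dots,m\}$ with $k$ colours contains a monochromatic progression $\{a,a+b,\dots,a+Lb\}$ with $b\geq1$.

We define a graph $\Lambda'$ as follows. Start with pairwise non-adjacent vertices $s_1,\dots,s_m$. For each progression $\alpha=\{a,a+b,\dots,a+Lb\}$ in $\{1,\dots,m\}$, add a disjoint copy $\Lambda_\alpha$ of $\Lambda$, and join its vertex $(v,\alpha)$ to $s_{a+bx_v}$. Each $(v,\alpha)$ has exactly one neighbour among the $s_i$, and adjacent vertices of $\Lambda_\alpha$ have different ones. Thus $\Lambda'$ is triangle-free.

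Suppose that $\Lambda'$ has a proper colouring with $k$ colours. For some progression $\alpha$, all $s_i$ with $i\in\alpha$ have the same colour. That colour is then missing from $\Lambda_\alpha$, which is impossible. Hence $\Lambda'$ has chromatic number at least $k+1$.

It remains to check admissibility. Set
$$x'_{(v,\alpha)}=a+bx_v\qquad\text{and}\qquad x'_{s_i}=-1/i.$$
Fix $p\in\{2,3\}$ and let $K=K^{(p)}_{x'}$. We partition the vertices of $\Lambda'$ into the copies $\Lambda_\alpha$ and the singletons $\{s_i\}$. The block of $K$ indexed by $\Lambda_\alpha$ has kernel $Z_p(x)$, and we assign the matrix $M^{(p)}$ to it. The block indexed by $\{s_i\}$ has trivial kernel, and we assign the zero matrix to it. Lemma~\ref{lem:glue} provides a matrix that is positive definite on $Z_p(x')$.

That matrix vanishes on the diagonal and on the edges of each $\Lambda_\alpha$. It also vanishes on the edge from $(v,\alpha)$ to $s_i$, because there $x'_{(v,\alpha)}\,x'_{s_i}=-1$. It is thus a $\Lambda'$-matrix. For $p=3$, the entries of $K$ are squares, so all its entries are non-positive. Hence $(\Lambda',x')$ is admissible.
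\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Let $\Lambda$ be as in Proposition~\ref{prop:tutte}. Apply Theorem~\ref{thm:D}(i) to $M^{(2)}$ and Theorem~\ref{thm:D}(ii) to $M^{(3)}$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:colouring}
Suppose that $\Lambda$ has a proper colouring with $p$ colours. Set $M_{vw}=-1$ if $v$ and $w$ are distinct and have the same colour, and $M_{vw}=0$ otherwise. This $\Lambda$-matrix acts as the identity on the functions that sum to zero on each colour class. Both parts of Theorem~\ref{thm:D} therefore apply.

A triangle-free graph on $n$ vertices has such a colouring with $p\leq2\sqrt n+1$. Indeed, as long as some vertex has at least $\sqrt n$ uncoloured neighbours, give all of them one new colour. This uses at most $\sqrt n$ colours. The remaining graph has maximal degree less than $\sqrt n$, and can be coloured greedily. This is the upper bound stated after Theorem~\ref{thm:A}.
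\end{example}

\begin{example}\label{ex:sharp}
Let $r\geq2$, and choose a graph $\Lambda_k$ as in Theorem~\ref{thm:expanders}(i) with $\lambda(\Lambda_k)\leq1/(r-1)$. Let $\Lambda$ be the graph whose vertices are the pairs $(i,v)$, with $1\leq i\leq r$ and $v$ a vertex of $\Lambda_k$, and where $(i,v)$ is adjacent to $(j,w)$ if $i\neq j$ and $v$ is adjacent to $w$. It is triangle-free and $r$-colourable. Its random walk operator is the tensor product of those of $\Lambda_k$ and of the complete graph on $r$ vertices, so that $\lambda(\Lambda)=1/(r-1)$.

By Example~\ref{ex:colouring}, the two-dimensional group $A_{\Lambda^{(2)}}$ is discrete in some $\OO(r,N)$ and acts on $X_r$ with undistorted orbits. By Theorem~\ref{thm:B}, it is not discrete in any semisimple Lie group of real rank less than $(r-1)/620$, and it has no representation in $\OO(p,\infty)$ with undistorted orbits for $p<(r-1)/10$.
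\end{example}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Alon} N.~Alon, \emph{Explicit Ramsey graphs and orthonormal labelings}, Electron. J. Combin. \textbf{1} (1994), Research Paper 12.

\bibitem{BS} M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. \textbf{300} (1994), 97--120.

\bibitem{CLT} P.-E.~Caprace, A.~Lou\'e and A.~Thom, \emph{Metric structure in Hecke-induced modules for groups acting on buildings}, preprint, arXiv:2611.30901.

\bibitem{CLV} F.~Chung, L.~Lu and V.~Vu, \emph{Spectra of random graphs with given expected degrees}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 6313--6318.

\bibitem{Davies} J.~Davies, \emph{Box and segment intersection graphs with large girth and chromatic number}, Adv. Comb. (2021).

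\bibitem{Descartes} B.~Descartes, \emph{Solution to advanced problem no.~4526}, Amer. Math. Monthly \textbf{61} (1954), 352.

\bibitem{DFWZ} S.~Douba, B.~Fl\'echelles, T.~Weisman and F.~Zhu, \emph{Cubulated hyperbolic groups admit Anosov representations}, arXiv:2309.03695.

\bibitem{DT} S.~Douba and K.~Tsouvkas, \emph{Anosov groups that are indiscrete, superrigid, and undistorted}, arXiv preprint, 2022.

\bibitem{Duchesne} B.~Duchesne, \emph{Infinite-dimensional nonpositively curved symmetric spaces of finite rank}, Int. Math. Res. Not. IMRN (2013), no.~7, 1578--1627.

\bibitem{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge Univ. Press, 1993.

\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{HsuWise} T.~Hsu and D.~T.~Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. \textbf{46} (1999), 251--259.

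\bibitem{KLM} M.~Kapovich, B.~Leeb and J.~Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009), 297--354.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{KK} S.-h.~Kim and T.~Koberda, \emph{An obstruction to embedding right-angled Artin groups in mapping class groups}, Int. Math. Res. Not. IMRN (2014), no.~14, 3912--3918.

\bibitem{KW} M.~Kwan and Y.~Wigderson, \emph{The inertia bound is far from tight}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem{ODonnell} P.~O'Donnell, \emph{Arbitrary girth, 4-chromatic unit distance graphs in the plane. I. Graph description}, Geombinatorics \textbf{9} (2000).

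\bibitem{Schaffer} J.~J.~Sch\"affer, \emph{On unitary dilations of contractions}, Proc. Amer. Math. Soc. \textbf{6} (1955), 322.

\bibitem{TZE} Q.~Tang, S.~Zhang and C.~Elphick, \emph{Inertia, independence and expanders}, arXiv preprint, 2025.

\bibitem{Vinberg} \`E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. \textbf{5} (1971), 1083--1119.

\bibitem{Wang} S.~Wang, \emph{Representations of surface groups and right-angled Artin groups in higher rank}, Algebr. Geom. Topol. \textbf{7} (2007), 1099--1117.

\bibitem{Wise} D.~T.~Wise, \emph{The cubical route to understanding groups}, Proceedings of the International Congress of Mathematicians (Seoul, 2014), Vol.~II, 1075--1099.

\end{thebibliography}

\end{document}
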